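# A speed limit for the formation of Bose–Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum Boltzmann equation predicts that a cooled Bose gas condenses in a finite time, whereas experiments find that coherence spreads diffusively, at a rate set by $\hbar/m$. Kinetic equations with a resummed scattering amplitude are believed to describe this slowing, on the evidence of scaling ansätze and numerical solutions. Here we prove a speed limit for these equations in three dimensions. With the ladder-resummed many-body $T$-matrix, no bounded isotropic distribution becomes singular in finite time, and the coherence length obeys $\ell^2\le D\hbar t/m+O(t^{1/2})$. The number $D$ is independent of the scattering length, the density and the initial state. For the large-$N$ equation used to study non-thermal fixed points we prove a corresponding bound on the growth rate, smaller by a factor $N$, for non-increasing distributions. Neither derivation assumes self-similarity.

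## I. Introduction

The formation of a condensate in an isolated Bose gas proceeds in stages, as reviewed by Davis, Wright, Gasenzer, Gardiner and Proukakis [1]. Collisions first carry atoms towards low momenta. Svistunov [2] and Semikoz and Tkachev [3] found that, with a constant cross section, this transport produces a singularity in finite time. Lu [4] and Escobedo and Velázquez [5] later proved finite-time condensation for isotropic distributions. It can be avoided for special potentials whose Born amplitude vanishes at zero momentum [6], but this excludes a gas with nonzero scattering length.

Close to the singularity the medium modifies the collisions, and two resummations of this effect are discussed in Ref. [1]. Stoof summed the ladder diagrams to obtain a many-body $T$-matrix [7]. Berges, Gasenzer and co-workers summed the bubble chains that dominate when the number $N$ of components is large [8], an approach with a precursor in the work of Kraichnan [9]. Inserting $n(k,t)=t^\alpha f(t^\beta k)$ into the large-$N$ equation gives a non-thermal fixed point with $\alpha=3\beta$ and $\beta=1/2$ [10,11]. Numerical solutions support this scaling [12], and Bornens, Gliott and Cherroret have recently followed them through the time of the would-be singularity [13].

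Martirosyan *et al.* measured the growth of the squared coherence length and found a limiting rate of $3.4(3)\hbar/m$, independent of interaction strength [14]. Explanations have since been proposed in terms of phase diffusion [15] and a Gaussian relaxation model [16]. These approaches, like the scaling ansatz, assume a form for the evolution, and so do not exclude faster solutions.

In this paper we exclude them within resummed kinetic theory. As in the work of Kohn and Otto on phase separation [17], we replace the scaling hypothesis with a one-sided inequality. We consider homogeneous, isotropic gases throughout.

## II. The physics of screened collisions

The argument can be summarised as follows. Bose enhancement increases the rate of scattering into occupied modes, but it also increases the denominator of the scattering amplitude. This removes the singularity and limits the spreading of coherence to the speed of the atoms. A diffusive limit requires more, because fast atoms continually scatter slow ones. These collisions move atoms into and out of the low-momentum peak at nearly equal rates, and the main task is to bound the difference.

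We write $\tau=\hbar t/m$, and denote by $n(\varepsilon)$ the occupation of a mode with squared wave number $\varepsilon$. For $N$ equally populated components of total density $\rho$, let

$$
\mathcal N=\int_0^\infty\! n\sqrt\varepsilon\,d\varepsilon=\frac{4\pi^2\rho}{N},\qquad \xi=(8\pi\rho|a|)^{-1/2},
$$

where $a$ is the scattering length. Angle brackets denote averages over the wave numbers $p$ of the atoms, and $C$ denotes a pure number that may change from line to line.

Both resummations involve $P(s)=\int_{s^2}^\infty n\,d\varepsilon$ and its transform

$$
G(u)=\frac1\pi\int_{-\infty}^\infty\frac{P(s)\,ds}{s-u-i0}=-H(u)+iP(u),\qquad
H(u)=\frac1\pi\int_0^\infty\! n\ln\left|\frac{u+\sqrt\varepsilon}{u-\sqrt\varepsilon}\right|d\varepsilon .\tag{1}
$$

### A. The ladder approximation

Two identical bosons with wave vectors $\mathbf k_{1,2}=\mathbf K\pm\mathbf q$ scatter with the in-medium amplitude [7]

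$$
-\frac1f=\frac1a+iq+8\pi\int\!\frac{d^3s}{(2\pi)^3}\frac{n(|\mathbf K+\mathbf s|^2)}{s^2-q^2-i0}.\tag{2}
$$

With free-particle dispersion, the kinetic equation is

$$
\partial_\tau n_1=\int\!\frac{d^3k_2}{(2\pi)^3}\,16\pi q|f|^2\,\overline S,\qquad
S=n_3n_4(1+n_1+n_2)-n_1n_2(1+n_3+n_4),
$$

where the bar averages over final directions.

Put $u=q-K$ and $v=q+K$. The average of $n$ over a sphere of radius $s$ about $\mathbf K$ is $[P(s-K)-P(s+K)]/4Ks$, so the last term of Eq. (2) equals $[G(u)-G(v)]/2K$. Hence $f=-(v-u)/Z$, with

$$
Z=\frac{v-u}{a}+H(v)-H(u)+iB,\qquad B=\int_{u^2}^{v^2}\!\left(n+\tfrac12\right)d\varepsilon .\tag{3}
$$

The final energy $\varepsilon_3$ is uniformly distributed on $[u^2,v^2]$, and $d^3k_1d^3k_2=4\pi^2(v^2-u^2)\,du\,dv\,d\varepsilon_1$. The kinetic equation therefore becomes

$$
\sqrt{\varepsilon_1}\,\partial_\tau n_1=\frac2\pi\iint d\varepsilon_2\,d\varepsilon_3\int_{u^2<\min_j\varepsilon_j}\!du\;\psi(u,v)\,S,\tag{4}
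$$

where $\varepsilon_4=\varepsilon_1+\varepsilon_2-\varepsilon_3$ and

$$
v^2=\varepsilon_1+\varepsilon_2-u^2,\qquad \psi=\frac{w}{|Z|^2},\qquad w=\frac{(v^2-u^2)(v-u)}{2v}.\tag{5}
$$

### B. The large-$N$ approximation

For a $U(N)$-symmetric contact interaction, the equation of Refs. [10–13] reads

$$
\partial_\tau n_1=4\pi N\!\int\!\frac{d^3k_2\,d^3k_3}{(2\pi)^6}\,|\Lambda|^2\,\delta(\varepsilon_1+\varepsilon_2-\varepsilon_3-\varepsilon_4)\,S,
$$

$$
\frac1\Lambda=\frac1{4\pi a}+2N\!\int\!\frac{d^3s}{(2\pi)^3}\frac{n(s^2)-n(|\mathbf s+\mathbf Q|^2)}{|\mathbf s+\mathbf Q|^2-s^2-\omega-i0},
$$

with $Q=|\mathbf k_1-\mathbf k_3|$ and $\omega=|\varepsilon_1-\varepsilon_3|$. We now define $u$ and $v$ by $Q=v-u$ and $\omega=v^2-u^2$. The last term is then $N[G(u)-G(v)]/8\pi Q$. The angular integrations replace $d^3k_2d^3k_3\,\delta$ by $(\pi^2/2k_1)\,dQ\,d\varepsilon_2d\varepsilon_3$, and $|dQ|=(Q/v)\,du$. We recover Eq. (4), now with

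$$
\psi=\frac{(v-u)^3}{Nv|Z|^2},\qquad Z=\frac{2(v-u)}{Na}+H(v)-H(u)+iB,\qquad B=\int_{u^2}^{v^2}\!n\,d\varepsilon .\tag{6}
$$

Both equations conserve $\mathcal N$ and $\langle p^2\rangle$. In both we combine the two signs of $u$, writing

$$
\Psi=\psi(u,v)+\psi(-u,v),\qquad Z_0=\min_\pm|Z(\pm u,v)|\ge B\qquad(u>0).
$$

Our estimates are a priori bounds. They apply on any time interval on which a solution is continuous and bounded, with bounded $\langle p^5\rangle$.

### C. The speed limit

Let $c(k)$ be the fraction of atoms with wave number below $k$. We define the coherence length by

$$
\ell=\max_k\ell_k,\qquad \ell_k^2=\frac{c(k)^3}{k^2}.\tag{7}
$$

If a fixed fraction of the atoms occupies a peak of fixed shape, $\ell$ is proportional to its inverse width. For any distribution we have $c(k)\le(k\ell)^{2/3}$. The first-order coherence function, averaged with a Gaussian weight of width $r$, thus satisfies

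$$
\langle e^{-p^2r^2/2}\rangle=\int_0^\infty c(k)\,kr^2e^{-k^2r^2/2}dk\le1.2\,(\ell/r)^{2/3}.
$$

Our main result is that there is a pure number $D$ such that

$$
\boxed{\;\frac{\partial\ell_k^2}{\partial t}\le\frac DN\frac\hbar m\left[1+\xi^2\Big\langle p^2\,\theta\Big(p-\frac{\ell_k}{16\xi^2}\Big)\Big\rangle\right]\;}\tag{8}
$$

where $\theta$ is the step function.

- For the ladder equation ($N=1$), Eq. (8) holds for every isotropic distribution and every $k$.
- For the large-$N$ equation, it holds whenever $n$ is non-increasing and $n(k^2)\ge1$.

The scattering length may have either sign. The second term involves only atoms whose speed exceeds a threshold that grows with $\ell_k$, and it is absent at $1/a=0$.

## III. The absence of a finite-time singularity

In this section we consider the ladder equation. Multiply Eq. (4) by a function $\varphi(\varepsilon_1)$, integrate, and exchange initial and final states in the gain term. Symmetrising within each pair gives

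$$
\partial_\tau\!\int\!\varphi\,n\sqrt\varepsilon\,d\varepsilon=\frac4\pi\int_0^\infty\!du\iint_{u^2<x<y}\!dx\,dy\;n(x)n(y)\,\Psi I,\tag{9}
$$

$$
I=\int_{u^2}^{v^2}\!dz\left[n(z)+\tfrac12\right]\left[\varphi(z)+\varphi(x+y-z)-\varphi(x)-\varphi(y)\right],
$$

with $v^2=x+y-u^2$. Since $w(u,v)+w(-u,v)=v^2-u^2$, we have

$$
\Psi\le\frac{v^2-u^2}{Z_0^2},\qquad v^2-u^2\le\min[2B,\,2(y-u^2)],\qquad B\ge\int_{u^2}^y\!\left(n+\tfrac12\right)d\varepsilon .\tag{10}
$$

### A. The flux towards low momenta

Choose $\varphi=\theta(k^2-\varepsilon)$, so that the left side of Eq. (9) is the flux $J=\mathcal N\partial_\tau c(k)$. Only $u<k$ contributes. Energy conservation allows a collision to add at most one atom to the region below $k$, so $I\le B$.

Equation (10) gives $\int_{u^2}^y n(x)\Psi B\,dx\le2y$. The part of the flux for which $y$ lies in any given set $Y$ therefore obeys

$$
J_Y\le\frac8\pi\,k\int_Y y\,n(y)\,dy .\tag{11}
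$$

In particular,

$$
c(k,\tau)\le c(k,0)+\frac8\pi\,k\,\langle p^2\rangle^{1/2}\tau .
$$

Letting $k\to0$ shows that no delta function can form in finite time.

### B. Mode occupations and the high-energy tail

The occupations themselves also remain finite. Let $L=\ln(1+2\sup n)$ and $b(e)=\int_{u^2}^{u^2+e}(n+\frac12)\,d\varepsilon$. Discard the loss term in Eq. (4), and use Eq. (10) to integrate over the slower incoming atom. This gives

$$
\partial_\tau n\le\frac8\pi(1+2\sup n)\,\sup_u\int_0^\infty\frac{e\,n(u^2+e)}{b(e)}\,de .
$$

We split the integral at $e_0=\mathcal N^{2/3}$. Because $b\ge e/2$, the upper part is at most $2\mathcal N/\sqrt{e_0}=2e_0$. The lower part is at most

$$
\int_0^{e_0}e\,d\ln b=\int_0^{e_0}\ln\frac{b(e_0)}{b(e)}\,de\le e_0(L+1).
$$

Hence

$$
3+L(\tau)\le[3+L(0)]\exp\!\left(16\,\mathcal N^{2/3}\tau/\pi\right).\tag{12}
$$

For the tail, choose $\varphi=\varepsilon^{5/2}$. By convexity the second bracket in $I$ is largest at $z=u^2$, where it is at most $(x-u^2)(y-u^2)\varphi''(2y)\le6xy^{3/2}$. With $\Psi B\le2$ and $u<\sqrt x$, Eq. (9) yields

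$$
\partial_\tau\langle p^5\rangle\le8\,\mathcal N\langle p^2\rangle^2 .\tag{13}
$$

Neither $\sup n$ nor $\langle p^5\rangle$ can therefore diverge in finite time, in contrast to the blow-up proved for a constant cross section [5]. So far we have used only $|Z|\ge B$, which is the unitarity limit implied by the many-body optical theorem [7].

## IV. The spreading of coherence

We now fix $k$ with $c(k)>0$ and define

$$
h=\frac{\mathcal Nc(k)}k,\qquad p_a=\frac{N|a|h}{8\pi}=\frac{c(k)}{16k\xi^2},\qquad F(u)=\int_{u^2}^{k^2}\!n\,d\varepsilon .
$$

We will repeatedly use

$$
\int_0^kF\,du=hk\le\mathcal N,\qquad\int_{s^2}^\infty n\,d\varepsilon\le\frac{\mathcal N}{s}.\tag{14}
$$

For both kinetic equations we will show that

$$
NJ\le C\,\frac{\mathcal N^3}{h^2}+C\,k\mathcal N\langle p\,\theta(p-p_a)\rangle .\tag{15}
$$

This implies Eq. (8). Indeed $\partial_\tau\ell_k^2=3c^2J/\mathcal Nk^2$, so the first term gives a pure number. For the second we use $c^2/k\le16\xi^2p_a$ and $p_a\ge\ell_k/16\xi^2$.

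### A. Screening by the slow atoms

For a scaling distribution, the effective coupling is known to become independent of $a$ and of order $k^2/\rho$ [11,18]. We need a version of this statement that holds for any distribution.

For $0<u\le k$ the logarithm in Eq. (1) is positive, and for $\varepsilon<u^2$ it exceeds $2\sqrt\varepsilon/u$. Thus, for $v\ge k$,

$$
|H(\pm u)|\ge\frac2\pi\frac{\mathcal Nc(u)}k,\qquad B\ge F(u)\ge\frac{\mathcal N[c(k)-c(u)]}k .
$$

Every slow atom therefore contributes either to the real part of $Z$ or to its imaginary part. Suppose that $H(v)$ and the term in $1/a$ are each at most $h/2\pi$ in modulus. Then $B+\frac\pi2|\mathrm{Re}\,Z|\ge h/2$, and the Cauchy–Schwarz inequality gives

$$
Z_0\ge h/4 .\tag{16}
$$

A sharp feature in $n$ near $\varepsilon=v^2$ can make $H(v)$ large and cancel this screening. We control such features by averaging over $u$. Let $\Sigma,\Sigma'\in[y,2y]$, and put $v^2=\Sigma-u^2$ and $v'^2=\Sigma'-u^2$. Then

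$$
\int_0^{\sqrt y/2}\!H(v)^2du\le\frac{C\mathcal N^2}{\sqrt y},\qquad
\int_0^{\sqrt y/2}\!|H(v)-H(v')|\,du\le C\mathcal N\sqrt{\frac{|\Sigma-\Sigma'|}y}.\tag{17}
$$

To prove this, write $H=(\mathcal N/\pi)\langle\lambda(v,p)\rangle$ with $\lambda=p^{-1}\ln|(v+p)/(v-p)|$. By Minkowski's inequality it suffices to establish the bounds for $\lambda$, uniformly in $p$. We rescale so that $y=1$. Then $v^2\in[\frac34,2]$ and $\delta=|\Sigma-\Sigma'|\le1$.

For $p\notin[\frac12,2]$, both $\lambda$ and $\partial_v\lambda=-2/(v^2-p^2)$ are uniformly bounded, which is sufficient. For $p\in[\frac12,2]$ we have

$$
p\lambda=2\ln(v+p)-\ln|\sigma-u^2|,\qquad\sigma=\Sigma-p^2 .
$$

The first term is again bounded with bounded derivative. For the second, set $u_0=\sqrt{\max(\sigma,0)}$. Then $(u-u_0)^2\le|\sigma-u^2|\le4$, so this term is uniformly square integrable. Its change under $\Sigma\to\Sigma'$ is at most

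$$
\ln\left[1+\frac{\delta}{(u-u_0)^2}\right]+\ln\left[1+\frac{\delta}{(u-u_0')^2}\right],
$$

whose integral over the real line is $4\pi\sqrt\delta$. This proves Eq. (17).

### B. The single-component gas

We divide the collisions in Eq. (9) according to the energy $y$ of the faster incoming atom. By Eqs. (11) and (14), those with $y\le4k^2$ contribute at most $Ck^2\mathcal N\le C\mathcal N^3/h^2$. Those with $y>p_a^2$ give the last term of Eq. (15).

It remains to treat $4k^2<y\le p_a^2$. In this range $|v\pm u|\le2\sqrt y$, so the term in $1/a$ in Eq. (3) is smaller in modulus than $h/2\pi$.

If the slower atom has $x>k^2$, the collision is a gain, and

$$
I=F(u)+k^2-u^2+\int_{x+y-k^2}^{v^2}n\,dz\;\le\;F(u)+k^2+\frac{\mathcal N}{\sqrt y}.\tag{18}
$$

If instead it has energy $x'<k^2$, the collision is a loss, and

$$
I=-\int_{k^2}^{x'+y-k^2}\!\left(n+\tfrac12\right)dz\le-\int_{k^2}^{y/2}n(x)\,dx .
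$$

The remaining flux is therefore at most

$$
\frac4\pi\int dy\,n(y)\int_{k^2}^y\!dx\,n(x)\int_0^k\!du\left[\Psi I-\theta\!\left(\tfrac y2-x\right)\int_{u^2}^{k^2}\!dx'\,n(x')\,\Psi'\right].\tag{19}
$$

Here $I$ is the gain (18), and primed quantities are evaluated at $v'^2=x'+y-u^2$.

*Poorly screened collisions.* For fixed $x$ and $y$, the first bound in Eq. (17) shows that $H(v)>h/2\pi$ only on a set of $u$ of measure at most $C\mathcal N^2/h^2\sqrt y$. On this set we discard the loss and use

$$
\Psi I\le\Psi B\le\frac{2y}{\int_{k^2}^yn\,d\varepsilon}.
$$

The integral over $x$ cancels the denominator, leaving at most $C\mathcal N^3/h^2$.

*Screened collisions.* For all other $u$, Eq. (16) applies, and Eq. (10) gives

$$
\Psi\le\min\left(\frac8h,\frac{32y}{h^2}\right).
$$

By Eq. (14), and apart from the prefactor $4/\pi$, the term $k^2$ in Eq. (18) contributes at most $8k\mathcal N^2/h$. The term $\mathcal N/\sqrt y$ contributes at most $32\mathcal N^3/h^2$. For $x>y/2$ we have $y\le\sqrt{2xy}$, so there the term $F$ contributes at most $Ck\mathcal N^2/h$. Since $k\le\mathcal N/h$, all three are of the required size.

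*Cancellation of gain and loss.* We are left with the term $F$ for $x<y/2$. It combines with the loss in Eq. (19) to give

$$
\int_{u^2}^{k^2}dx'\,n(x')\,(\Psi-\Psi').\tag{20}
$$

For either sign of $u$, Eq. (5) gives $0\le\partial w/\partial(v^2)\le1$. Thus $w-w'\le x$, and also $w'\le2y$. Because $0\le B'\le B$, we have $|Z'|-|Z|\le|\mathrm{Re}(Z-Z')|$. Convexity of $s^{-2}$ then yields

$$
\psi-\psi'\le\frac x{|Z|^2}+\frac{4y}{|Z|^3}\left[\frac{v-v'}{|a|}+|H(v)-H(v')|\right].
$$

No lower bound on $|Z'|$ is needed, since poor screening of the loss only reduces the flux.

Next, $v-v'\le x/2\sqrt y$ and $1/|a|\le h/8\pi\sqrt y$. Moreover $|Z|\ge\max[h/4,F(u)]$, and $F(u)\ge F(\sqrt{x'})$. It follows that

$$
\Psi-\Psi'\le\frac{Cx}{h^2}+\frac{Cy\,|H(v)-H(v')|}{[h+F(\sqrt{x'})]^3}.\tag{21}
$$

Since $x\le\sqrt{xy}$, the first term contributes at most $Ck\mathcal N^2/h$. In the second we integrate over $u$ first, and Eq. (17) bounds the integral of $|H(v)-H(v')|$ by $C\mathcal N\sqrt{x/y}$. The integrand in $x'$ is then a total derivative, with

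$$
\int_0^{k^2}\frac{n(x')\,dx'}{[h+F(\sqrt{x'})]^3}\le\frac1{2h^2}.
$$

What remains is at most

$$
\frac{C\mathcal N}{h^2}\iint n(x)n(y)\sqrt{xy}\,dx\,dy\le\frac{C\mathcal N^3}{h^2}.
$$

This proves Eq. (15), and hence Eq. (8), for the ladder equation.

### C. Universality at long times

Integrating Eq. (8) and maximising over $k$ gives, at all times,

$$
\ell^2(t)\le\ell^2(0)+D\left(1+\xi^2\langle p^2\rangle\right)\frac{\hbar t}m .\tag{22}
$$

The dependence on the quench disappears at long times. The second term in the bracket of Eq. (8) is at most $\xi^2(16\xi^2/\ell_k)^3\langle p^5\rangle$, and $\langle p^5\rangle=O(\tau)$ by Eq. (13). Whenever $\ell_k^2-D\tau$ is positive, its derivative is therefore at most $O(\tau^{-1/2})$, uniformly in $k$. Integration gives

$$
\ell^2(t)\le D\,\frac{\hbar t}m+O(t^{1/2}).\tag{23}
$$

The scattering length, the density and the initial state enter only through the correction.

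### D. The multicomponent gas

We now take the large-$N$ kernel (6), with $n$ non-increasing and $n(k^2)\ge1$. Write $n=n(x)$, $n_+=n(x+\omega)$, and define $n'$ and $n'_+$ likewise at $x'$. Equation (4) gives

$$
J=\frac2\pi\int_0^k\!du\int_0^\infty\!d\omega\,\Psi\int_W\!dx\int_{u^2}^\infty\!dx'\,\Gamma,\qquad\Psi\le\frac{8v^2}{NZ_0^2},\tag{24}
$$

where $W=[\max(u^2,k^2-\omega),\,k^2]$. The statistical factor is antisymmetric in $x$ and $x'$, and has the two equivalent forms

$$
\Gamma=n_+(1+n)(n'-n'_+)-(n-n_+)\,n'_+(1+n')\tag{25}
$$

$$
\phantom{\Gamma}=n_+n'(1+n)-n\,n'_+(1+n')-n_+n'_+(n-n').\tag{26}
$$

On $W$ we have $1+n\le2n$. Monotonicity gives $n_+\le n(v^2)$ and $\int_Wn\,dx\le B$, and allows us to discard the last term of Eq. (25). Hence $\iint\Gamma\,dx\,dx'\le2n(v^2)B^2$. Using $Z_0\ge B$, the flux from any set $Y$ of values of $y=v^2$ satisfies

$$
NJ_Y\le\frac{32}\pi\,k\int_Yy\,n(y)\,dy .\tag{27}
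$$

Monotonicity also implies $n(\varepsilon)\le3\mathcal N/2\varepsilon^{3/2}$. We use this in Eq. (1) for $\varepsilon>v^2/4$, and bound the logarithm by $3\sqrt\varepsilon/v$ for smaller $\varepsilon$. The result is $H(v)\le C\mathcal N/v$. We can thus choose $v_0=C\mathcal N/h\ge2k$ so that Eq. (16) holds for $v_0<v\le p_a$. By Eq. (27), the range $v\le v_0$ contributes at most $Ck\mathcal N^2/h$ to $NJ$, and the range $v>p_a$ gives the last term of Eq. (15).

In the intermediate range $\omega\ge3v^2/4>k^2$, so $W=[u^2,k^2]$ and $N\Psi\le C\omega/h^2$. The region $x'<k^2$ cancels by antisymmetry. For $x'>k^2$ we have $n'\le n$, and Eq. (26) gives

$$
\Gamma\le2nn'(n_+-n'_+).
$$

This bound is non-negative, so we may extend the integral to all $\omega$ and use

$$
\int_0^\infty\!\omega\,(n_+-n'_+)\,d\omega\le\int_0^\infty\! n(y)\min(y,x')\,dy\le\mathcal N\sqrt{x'} .
$$

By Eq. (14), the remaining integrals contribute at most $Ck\mathcal N^2/h$ to $NJ$. This proves Eq. (15), and hence Eq. (8), for the large-$N$ equation.

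The growth of $\ell$ is determined by that of $\ell_k$ at the maximising $k$. There $\partial_k\ell_k=0$, which gives $n(k^2)=\mathcal Nc/3k^3\ge\mathcal N\ell^3/3$. The condition $n(k^2)\ge1$ is therefore automatic once $\mathcal N\ell^3\ge3$. For as long as the distribution is non-increasing,

$$
\ell^2(t)\le\max\left[\ell^2(0),(3/\mathcal N)^{2/3}\right]+\frac DN\left(1+\xi^2\langle p^2\rangle\right)\frac{\hbar t}m .\tag{28}
$$

## V. Non-thermal fixed points and experiments

Suppose that a fixed fraction of the atoms approaches a scaling form with $\alpha=3\beta$. Then $\ell$ grows at least as $t^\beta$, and Eqs. (22) and (28) require

$$
\beta\le\tfrac12,\qquad\alpha\le\tfrac32 .
$$

The exponents found in Ref. [10] are thus the largest allowed. The bounds also cover evolutions that never become self-similar. For example, Eq. (23) implies that collecting a fraction $\eta$ of the atoms below the wave number $1/R$ takes a time of at least $\eta^3mR^2/D\hbar$, to leading order at large $R$.

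Instantaneous rates of order $\hbar/m$ do occur. Consider the exponential coherence function $e^{-\kappa r}$ suggested by the effective theory of Mikheev, Schmied and Gasenzer [19], for which $n=8\pi\rho\kappa/(\varepsilon+\kappa^2)^2$. We take the ladder equation at $1/a=0$ in the classical-wave limit. Equation (3) then gives

$$
Z=8\pi\rho\left(\frac1{v+i\kappa}-\frac1{u+i\kappa}\right).
$$

At $\varepsilon_1=0$, Eq. (4) reduces to

$$
\partial_\tau\ln n(0)=\frac{4\kappa^2}\pi\int_0^\infty\!\!\int_0^\infty\!\frac{xy\,dx\,dy}{(1+x)^2(1+y)^2(1+x+y)} .
$$

Integrating over $y$ leaves

$$
\partial_\tau\ln n(0)=\frac{4\kappa^2}\pi\int_0^\infty\!\left[\frac{\ln(1+x)}{x(1+x)}-\frac1{(1+x)^2}\right]dx=\frac{4\kappa^2}\pi\left(\frac{\pi^2}6-1\right).
$$

At any sufficiently small fixed $k/\kappa$, the rate $\partial_\tau\ell_k^2$ is therefore a positive number independent of $\kappa$. The leading term of Eq. (8) cannot be replaced by one that vanishes as the coherence length grows.

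The experiment of Ref. [14] defines its length from the zero-momentum occupation, which for a fully condensing gas gives $\ell_0=[n(0)/\rho]^{1/3}$. For the exponential profile,

$$
\frac{d\ell_0^2}{dt}=\frac{32}{3\pi^{1/3}}\left(\frac{\pi^2}6-1\right)\frac\hbar m\simeq4.7\,\frac\hbar m .
$$

This is of the same size as the measured $3.4(3)\hbar/m$. It is the instantaneous rate for one profile, however, and is not a prediction of the asymptotic value.

## VI. Conclusions and outlook

We have shown that the many-body $T$-matrix removes the finite-time singularity of the isotropic quantum Boltzmann equation and restricts coherence to diffusive growth, with an asymptotic bound that depends only on $\hbar/m$. The large-$N$ equation obeys the same bound on the rate, reduced by $1/N$, for non-increasing distributions.

Several questions remain. We have not optimised $D$, and the value implied by our estimates lies far above the measured rate. We have not proved a matching lower bound on $\ell(t)$, nor that the large-$N$ evolution preserves monotonicity.

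Our results also concern kinetic equations rather than the full many-body dynamics. The bubble resummation is controlled by $1/N$, but the ladder approximation has no small parameter at high occupation. Neither describes the vortex tangle recently observed during single-component condensation [20]. Vortex models allow a logarithmic enhancement of the rate [14], which Eq. (23) excludes for the ladder equation. Observing such an enhancement in a larger sample would therefore identify physics beyond screened binary collisions.
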